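\documentclass[aps,preprint,amsmath]{revtex4}

\usepackage{bm}
\usepackage{hyperref}

\newcommand{\bs}{\bm{\sigma}}
\newcommand{\bt}{\bm{\tau}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\sv}{\mathbf{s}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\pol}{\bm{\varepsilon}}
\newcommand{\cE}{\bm{\mathcal{E}}}
\newcommand{\cB}{\bm{\mathcal{B}}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{Complete radiative corrections of order $(\alpha/\pi)(q/M_1)$ to the Dalitz plot of polarized baryon
semileptonic decays including the virtual dipole terms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The existing precision radiative corrections to baryon semileptonic decays absorb all virtual-photon effects beyond the
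convection current into six effective form factors. We show that this misses terms of order
$(\alpha/\pi)(q/M_1)\ln(M_1/q)$, which are fixed by the charges, magnetic moments, and weak form factors of the baryons.
We calculate them in closed form for any lepton mass and any polarization, and thereby complete the Dalitz plot with the
spin--lepton correlation to order $(\alpha/\pi)(q/M_1)$. The model dependence that cannot be absorbed in the form factors
is reduced to three constants, or two for a negligible lepton mass. The result is then extended to nearby excited baryons,
such as the $\Sigma^0$ and the decuplet, with exact dependence on the ratio of their excitation energy to $q$.
\end{abstract}

\maketitle

Our aim is to complete the radiative corrections (RC) of order $(\alpha/\pi)(q/M_1)$ to the semileptonic decay
$A\to Bl\overline\nu_l$. Here $A$ and $B$ are spin one-half baryons, $q$ is the momentum transfer, and $M_1$ is the mass of
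$A$. Neri \emph{et al.}~\cite{neri05} gave RC of this order for the correlation $\hat{\sv}_1\cdot\hat{\bl}$ between the
polarization of $A$ and the direction of the charged lepton. Their work belongs to a program that also covers the
unpolarized decay \cite{tun}, the $\hat{\sv}_1\cdot\hat{\bp}_2$ correlation \cite{jjt04}, the four-body region \cite{fbr},
and, at order $(q/M_1)^0$, a polarized $B$ \cite{emitted}. The program takes the bremsstrahlung from Low's theorem
\cite{low} and splits the virtual RC following Sirlin \cite{sirlin}. The part due to the convection current is calculated,
and the remainder is taken to be six constants that shift the form factors. We shall see that this last step fails at
order $(\alpha/\pi)(q/M_1)$. The remainder contains nonanalytic functions of the lepton energy, and these can be
calculated without a model.

Parts of this remainder have been studied in neutron and nuclear decays. Its absorptive part gives the triple correlation
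of Callan and Treiman \cite{ct,ams}. Gorchtein \cite{gor} wrote a dispersive representation for the term linear in the
energy of the spin-independent, forward $\gamma W$ box with massless leptons. For the neutron, Ivanov \emph{et al.}
\cite{ivanov} calculated corrections of this order in a hadronic model, and Cao and Zhou \cite{caozhou} studied the
elastic box beyond the forward limit. The $\Delta(1232)$ was included in Refs.~\cite{ty,gmv}; Ref.~\cite{ty} gives its
magnetic dipole loop at vanishing lepton energy and mass. The recent two-loop results \cite{twoloop} refer to static
nucleons. We know of no closed, model-independent expression for the whole remainder. To obtain one we combine three
standard tools: Low's theorem for off-shell photons \cite{low,ad}, the heavy-baryon expansion \cite{ams,ando}, and the
expansion by regions \cite{bs}.

We work to first order in $\alpha$, in the rest frame of $A$, with real form factors. Our hypothesis is the one under which
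Low's theorem is used in Ref.~\cite{neri05}, applied now to virtual photons as well. Apart from the poles of $A$ and $B$,
the amplitude for the baryons to emit a photon is analytic in the small momenta up to a hadronic scale, which is counted as
$M_1$. Further poles will be admitted later. Terms of order $(\alpha/\pi)(q/M_1)^2$, with or without logarithms, are
neglected.

The lepton current is $\overline u_l\gamma_\lambda(1-\gamma_5)v_\nu$ and the baryon vertex is
\begin{equation}
W^\lambda=f_1\gamma^\lambda+f_2\frac{\sigma^{\lambda\nu}q_\nu}{M_1}+f_3\frac{q^\lambda}{M_1}
-\left[g_1\gamma^\lambda+g_2\frac{\sigma^{\lambda\nu}q_\nu}{M_1}+g_3\frac{q^\lambda}{M_1}\right]\gamma_5,
\label{eq:W}
\end{equation}
with $\sigma^{\lambda\nu}=[\gamma^\lambda,\gamma^\nu]/2$ and $q=p_1-p_2$. These are the form factors of
Ref.~\cite{jjt04}, whose $\gamma_5$ has the opposite sign. The lepton has mass $m$, energy $E$, and momentum $\bl$ of
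magnitude $l$. The baryon $B$ has energy $E_2$ and momentum $\bp_2$, and $E_\nu^0=M_1-E_2-E$,
$y_0=[(E_\nu^0)^2-l^2-p_2^2]/(2p_2l)$. The baryon charges are $Q_A$ and $Q_B=Q_A+1$, and $\mu_A$, $\mu_B$ are the total
magnetic moments in units of $e/2M_1$, with $e>0$. We write $M=M_1$, $f=f_1$, $g=g_1$, and
\begin{gather*}
Z=Q_A+Q_B,\qquad \mu_\pm=\mu_B\pm\mu_A,\qquad F=f+2f_2,\\
H=F-Zg-2g_2,\qquad J=Z(f^2+g^2)-2ff_3+2gg_2,\\
L=\ln(M/m),\qquad \theta=\tanh^{-1}(l/E),\qquad X=EL-l\theta,\qquad Y=lL-E\theta .
\end{gather*}
The charged decaying baryon (CDB) case $A^-\to B^0$ has $Z=-1$, and the neutral decaying baryon (NDB) case $A^0\to B^+$ has
$Z=1$.

We can now state the main result. The Dalitz plot with the $\hat{\sv}_1\cdot\hat{\bl}$ correlation is
\begin{equation}
d\Gamma_i=d\Omega\left\{A_0'+\frac{\alpha}{\pi}(\Theta_{iI}+\Delta_I)
-\hat{\sv}_1\cdot\hat{\bl}\left[A_0''+\frac{\alpha}{\pi}(\Theta_{iII}+\Delta_{II})\right]\right\},
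\label{eq:main}
\end{equation}
where $i=C,N$ labels the two cases. The phase space factor $d\Omega$, the uncorrected terms $A_0'$ and $A_0''$, and the
functions $\Theta_{iI}$ and $\Theta_{iII}$ are those of Eq.~(1) of Ref.~\cite{neri05}, written with effective form factors.
The $\Theta$ functions contain the convection part of the virtual RC and the bremsstrahlung, and we take them over
unchanged. The new terms are
\begin{equation}
\Delta_I=\frac{E_\nu^0C_1-(l+p_2y_0)C_2}{4M},\qquad
\Delta_{II}=-\frac{E_\nu^0C_3-(l+p_2y_0)C_4}{4M},
\label{eq:Delta}
\end{equation}
with
\begin{align}
C_1={}&16g(f\mu_-+g\mu_+)EX+2\left[3J+6gF-2g(f\mu_-+g\mu_+)\right]m^2L\nonumber\\
&+8(fc_1+3gc_2)E^2+24gc_3m^2,\label{eq:C1}\\
C_2={}&4g(H+f\mu_--g\mu_+)\,lX+4(J-2gF)m^2\theta+8(fc_1-gc_2)El,\label{eq:C2}\\
C_3={}&2\left[(f+g)H+(f^2-3fg+4g^2)\mu_-+g(3f-5g)\mu_+\right]lX\nonumber\\
&-8\left[g(F-Zf+f_3)-fg_2\right]m^2\theta+8\left[gc_1+(f-2g)c_2\right]El,\label{eq:C3}\\
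C_4={}&2\left[(f-g)H+(f^2+3fg+4g^2)\mu_-+g(3f+5g)\mu_+\right]EX\nonumber\\
&+2\left[(f+5g)F+Zg(5f+g)-6gf_3+2(2f+g)g_2-2g(f+g)\mu_B\right]m^2L\nonumber\\
&+8\left[gc_1+(f+2g)c_2\right]E^2+8(f+2g)c_3m^2.\label{eq:C4}
\end{align}
The three real constants $c_1$, $c_2$, $c_3$ carry all the model dependence that cannot be absorbed in the form factors.

Equation (\ref{eq:Delta}) is the azimuthal average of a fully differential result. Put $\sv=\hat{\sv}_1$,
$\bn=\hat{\bl}$, and $t=\sv\cdot(\bn\times\bp)$, where $(E_\nu,\bp)$ is the antineutrino four-momentum. The addition to
the rate is
\begin{align}
\delta\Gamma=d\Omega\,\frac{\alpha}{4\pi M}\Big\{&E_\nu C_1+\bn\cdot\bp\,C_2+E_\nu\,\sv\cdot\bn\,C_3+\sv\cdot\bp\,C_4
\nonumber\\
&+\left[(\sv\cdot\bn)(\bn\cdot\bp)-\sv\cdot\bp\right]C_5+t\,C_6\Big\},
\label{eq:full}
\end{align}
where
\begin{align}
C_5={}&(f-g)(3H-f\mu_-+g\mu_+)\,lY,\label{eq:C5}\\
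C_6={}&\pi l^2\left\{3\mu_B(g-f)(f+3g)-2Q_B\left[f(F-g+g_2)+3gf_3\right]\right\}\nonumber\\
&+\pi(3E^2+m^2)\,Q_B\left[(f+g)(F-g)+2g(f_3-g_2)\right].\label{eq:C6}
\end{align}
Averaging around $\bn$ replaces $\bp$ by $(\bn\cdot\bp)\bn$, with $\bn\cdot\bp=-(l+p_2y_0)$. The last two terms of
Eq.~(\ref{eq:full}) then vanish and Eq.~(\ref{eq:Delta}) follows.

We now derive Eq.~(\ref{eq:full}). The calculation is short in two-component form. Let $\bs$ act on the baryon spin, and
let $\bt$ be the Pauli matrices between the left-handed lepton spinors $u^\dagger$ and $v$. Every vector built from them
has the form
\begin{equation*}
\bK=K_1\bt+K_2\bs+K_3\,i\bs\times\bt\equiv(K_1,K_2,K_3).
\end{equation*}
If $w^\lambda$ is the Pauli reduction of $\overline u_BW^\lambda u_A$, the amplitude is proportional to the matrix element
of $\cW=w^0+\mathbf w\cdot\bt$. To first order in $1/M$, Eq.~(\ref{eq:W}) gives
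\begin{equation}
\cW(\bp_1,\bp_2)=\cW_0+\frac{q^0}{M}(f_3+g_2\,\bs\cdot\bt)+\frac{(\bp_1+\bp_2)\cdot\mathbf U+\bq\cdot\mathbf V}{2M},
\label{eq:Wnr}
\end{equation}
where
\begin{equation*}
\cW_0=f-g\,\bs\cdot\bt,\qquad \mathbf U=(f,-g,0),\qquad \mathbf V=(2f_3,2g_2,F).
\end{equation*}
At this order $q^0$ is the constant mass difference of the baryons.

The lepton self-energy and the infrared-divergent baryon self-energy are already contained in the $\Theta$ functions. All
other photons with both ends on the hadrons leave a vertex of the form (\ref{eq:W}), so they only redefine the form
factors. It remains to consider the photon exchanged between the hadrons and the lepton. Let $e\mathcal T(\varepsilon)$ be
the amplitude for the hadrons to emit a photon with momentum $k=(\omega,\bk)$ and polarization $\varepsilon$, not
necessarily on shell. Its convection part is
\begin{equation}
\mathcal T_c=\left[Q_B\frac{(2p_2+k)\cdot\varepsilon}{k^2+2p_2\cdot k+i0}
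+Q_A\frac{(2p_1-k)\cdot\varepsilon}{k^2-2p_1\cdot k+i0}\right]\cW(\bp_1,\bp_2).
\label{eq:conv}
\end{equation}
This is the part retained in Refs.~\cite{neri05,tun,jjt04}, where it produces the functions $\Phi_i$ and $\Phi_i'$. It
satisfies by itself the Ward identity $\mathcal T(k)=(Q_B-Q_A)\cW$.

To find $\mathcal T-\mathcal T_c$, define $\cE=\omega\pol-\varepsilon^0\bk$ and $\cB=\bk\times\pol$. To order $1/M$ a
baryon couples to the photon through the Pauli Hamiltonian, so the two pole terms are
\begin{gather*}
\frac{Q_B[\varepsilon^0-(2\bp_2+\bk)\cdot\pol/2M]+i\mu_B\,\bs\cdot\cB/2M}
{\omega-(2\bp_2\cdot\bk+\bk^2)/2M+i0}\;\cW(\bp_1,\bp_2+\bk),\\
\cW(\bp_1-\bk,\bp_2)\;\frac{Q_A[\varepsilon^0-(2\bp_1-\bk)\cdot\pol/2M]+i\mu_A\,\bs\cdot\cB/2M}
{-\omega+(2\bp_1\cdot\bk-\bk^2)/2M+i0}.
\end{gather*}
Minimal substitution in Eq.~(\ref{eq:Wnr}) adds the contact term
$-\pol\cdot[Q_A(\mathbf U+\mathbf V)+Q_B(\mathbf U-\mathbf V)]/2M$. The charge terms with unshifted $\cW$ reproduce the
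expansion of Eq.~(\ref{eq:conv}). The shifts of $\cW$ combine with the contact term into $\cE$, and we obtain
\begin{equation}
\mathcal T-\mathcal T_c=-\frac{1}{2M}\sum_\pm\frac{\cE\cdot\bP_\pm+i\cB\cdot\bG_\pm}{\omega\pm i0},
\label{eq:low}
\end{equation}
with
\begin{align*}
\bP_+&=Q_B(\mathbf U-\mathbf V),&\bG_+&=-\mu_B\,\bs\,\cW_0=\mu_B(g,-f,-g),\\
\bP_-&=Q_A(\mathbf U+\mathbf V),&\bG_-&=\mu_A\,\cW_0\,\bs=\mu_A(-g,f,-g).
\end{align*}
No other term can occur at this order. The right-hand side of Eq.~(\ref{eq:low}) vanishes for $\varepsilon=k$, so any
additional term $\varepsilon_\mu r^\mu$ must obey $k_\mu r^\mu=0$. By hypothesis $r^\mu$ is regular, and differentiating
at $k=0$ gives $r^\mu(0)=0$. Thus the remainder consists of an electric and a magnetic dipole term, both fixed by static
quantities. We shall also need the sums
\begin{equation}
\bP=\bP_++\bP_-=(Zf-2f_3,\,-Zg-2g_2,\,-F),\qquad \bG=\bG_++\bG_-=(g\mu_-,\,-f\mu_-,\,-g\mu_+).
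\label{eq:PG}
\end{equation}

When the lepton absorbs the photon, the correction to $\cW$ is
\begin{equation}
\delta\cW=ie^2\int\frac{d^4k}{(2\pi)^4}\,\frac{(\mathcal T-\mathcal T_c)(j)}{(k^2+i0)(k^2-2l\cdot k+i0)}.
\label{eq:loop}
\end{equation}
The polarization has been replaced by $j^\mu=2l^\mu-\gamma^\mu\gamma^\nu k_\nu$, which stands to the left of all other
lepton matrices. In two-component form,
\begin{equation*}
j^0=2E-\omega+\bt\cdot\bk,\qquad \mathbf j=2\bl+\omega\bt-\bk-i\bk\times\bt,
\end{equation*}
and therefore
\begin{align}
\cE(j)&=2(\omega\bl-E\bk)+\omega^2\bt-i\omega\,\bk\times\bt-\bk(\bt\cdot\bk),\nonumber\\
i\cB(j)&=2i\,\bk\times\bl+i\omega\,\bk\times\bt+\bk(\bt\cdot\bk)-\bk^2\bt.
\label{eq:EB}
\end{align}

In $4-2\epsilon$ dimensions the expansion of Eq.~(\ref{eq:loop}) in $q/M$ is the sum of a soft contribution, $k\sim q$,
and a hard one, $k\sim M$ or larger \cite{bs}. In the soft region the measure and the photon and lepton propagators
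together scale as $q$. Equation (\ref{eq:low}) therefore contributes at order $q/M$, and the terms omitted from it
contribute at order $q^2/M^2$. In the hard region the integrand is Taylor expanded in the small momenta and in $m$, so the
result is a polynomial in them. Its coefficients are real by time-reversal invariance. The poles in $\epsilon$ cancel
between the two regions.

Consider first the hard polynomial. A factor $m$ comes with a right-handed lepton spinor, and
$mu_R^\dagger=u^\dagger(E+\bt\cdot\bl)$. Using also $E_\nu=q^0-E$ and $\bp=\bq-\bl$, the most general rotationally
invariant polynomial of first degree is
\begin{equation*}
a_0+a_1\,\bs\cdot\bt+\bq\cdot\bK'+E(a_2+a_3\,\bs\cdot\bt)+\bl\cdot\bK .
\end{equation*}
By Eq.~(\ref{eq:Wnr}), the first three terms are absorbed in $f_1$, $g_1$, $f_2$, $f_3$, and $g_2$. Five structures are
left. The antineutrino equation of motion reads $(E+\bt\cdot\bl)v=(q^0+\bt\cdot\bq)v$, so two combinations of them,
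\begin{equation*}
E+\bt\cdot\bl\qquad\text{and}\qquad
\bs\cdot\bt\,(E+\bt\cdot\bl)=E\,\bs\cdot\bt+\bs\cdot\bl-i\,\bl\cdot(\bs\times\bt),
\end{equation*}
are absorbed as well. The product in the opposite order has the opposite sign in its last term and is independent of
these. Hence the hard contribution reduces to
\begin{equation}
\delta\cW_h=\frac{\alpha}{\pi M}\left[c_1E-c_2E\,\bs\cdot\bt-c_3(E+\bt\cdot\bl)\,\bs\cdot\bt\right].
\label{eq:hard}
\end{equation}
The constants $c_1$ and $c_2$ are slopes of $f_1$ and $g_1$ in the lepton energy, and $c_3$ is an induced tensor coupling
proportional to $m$.

In the soft contribution we may now drop poles in $\epsilon$ and real polynomials, since they combine with the hard terms.
We write $\doteq$ for equality up to such terms. For the same reason the spin algebra may be done in four dimensions. With
a view to the excited states we allow a shift $\eta$ of the baryon pole, and define
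\begin{equation*}
\langle N\rangle_\pm=\int_k\frac{N}{k^2(k^2-2l\cdot k)(\omega+\eta\pm i0)},\qquad
\int_k=(M^2e^{\gamma_E})^{\epsilon}\int\frac{d^{4-2\epsilon}k}{i\pi^{2-\epsilon}} .
\end{equation*}
If the numerator cancels the baryon pole, what remains is an ordinary on-shell two-point function:
\begin{equation}
\langle\omega+\eta\rangle_\pm\doteq2L,\qquad\langle(\omega+\eta)k^\mu\rangle_\pm\doteq L\,l^\mu .
\label{eq:two}
\end{equation}
For the other numerators we join the first two denominators with a Feynman parameter $z$ and shift $k\to k+zl$. The
denominator becomes $(k^2-z^2m^2)^2(\omega+w\pm i0)$, with $w=zE+\eta$. We then use
$1/(a^2b)=4\int_0^\infty du\,(a+2ub)^{-3}$ and put $\mathcal Q=u^2\mp2uw+z^2m^2-i0$. The numerators $1$ and $k^ik^j$ give,
respectively,
\begin{equation*}
\vartheta_\pm(z)=\mp2\int_0^\infty\frac{du}{\mathcal Q}\qquad\text{and}\qquad
\mp\delta^{ij}(M^2e^{\gamma_E})^\epsilon\,\Gamma(\epsilon)\int_0^\infty du\,\mathcal Q^{-\epsilon}.
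\end{equation*}
An integration by parts reduces the second integral to the first:
\begin{equation*}
(1-2\epsilon)\int_0^\infty du\,\mathcal Q^{-\epsilon}
=\pm w(zm)^{-2\epsilon}+2\epsilon(w^2-z^2m^2)\int_0^\infty du\,\mathcal Q^{-1-\epsilon}.
\end{equation*}
It follows that
\begin{align}
\langle k^i\rangle_\pm&=l^i\int_0^1dz\,z\,\vartheta_\pm,\qquad
\langle k^ik^j\rangle_\pm\doteq l^il^j\int_0^1dz\,z^2\vartheta_\pm+\delta^{ij}I_\pm,\nonumber\\
I_\pm&=\int_0^1dz\,(w^2-z^2m^2)\,\vartheta_\pm-(E+2\eta)L.
\label{eq:int}
\end{align}

For the poles of $A$ and $B$ we have $\eta=0$, and these integrals are elementary. One finds
$\vartheta_\pm=2\theta_\pm/(zl)$, with $\theta_-=\theta$ and $\theta_+=\theta-i\pi$. Let $X_\pm$ and $Y_\pm$ denote $X$ and
$Y$ with $\theta$ replaced by $\theta_\pm$. Then
\begin{equation*}
\langle k^i\rangle_\pm=2\theta_\pm n^i,\qquad \langle k^ik^j\rangle_\pm\doteq l\theta_\pm n^in^j-X_\pm\delta^{ij}.
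\end{equation*}
Substituting these values and Eq.~(\ref{eq:two}) into Eq.~(\ref{eq:EB}), we get
\begin{align}
\langle\cE\rangle_\pm&\doteq4Y_\pm\bn+(2EL-l\theta_\pm)\bt-iL\,\bl\times\bt-l\theta_\pm(\bt\cdot\bn)\bn\nonumber\\
&=3Y_\pm\bn+X_\pm\bt+(E+\bt\cdot\bl)(L\bt-\theta_\pm\bn),\label{eq:e}\\
\langle i\cB\rangle_\pm&\doteq(2EL-3l\theta_\pm)\bt+iL\,\bl\times\bt+l\theta_\pm(\bt\cdot\bn)\bn\nonumber\\
&=Y_\pm\bn+3X_\pm\bt-(E+\bt\cdot\bl)(L\bt-\theta_\pm\bn).\label{eq:b}
\end{align}
The second form of each follows from $(\bt\cdot\bn)\bt=\bn-i\bn\times\bt$. Equations (\ref{eq:low}) and (\ref{eq:loop})
now give the missing amplitude,
\begin{align}
\delta\cW=\delta\cW_h+\frac{\alpha}{8\pi M}\sum_\pm\Big[&X_\pm\,\bt\cdot(\bP_\pm+3\bG_\pm)
+Y_\pm\,\bn\cdot(3\bP_\pm+\bG_\pm)\nonumber\\
&+(E+\bt\cdot\bl)(L\bt-\theta_\pm\bn)\cdot(\bP_\pm-\bG_\pm)\Big].
\label{eq:amp}
\end{align}
No spin has been summed over, so Eq.~(\ref{eq:amp}) applies to every polarization observable.

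Since $\delta\cW$ is already of order $q/M$, only its interference with $\cW_0$ is needed. The lepton spin sum gives the
matrix $\lambda=E-\bt\cdot\bl$. Define
\begin{equation*}
T[O]=\tfrac14\,\mathrm{Tr}\left[O\,(1+\bs\cdot\sv)(E_\nu-\bt\cdot\bp)\,\cW_0\right].
\end{equation*}
Multiplying out the Pauli matrices, we find
\begin{align}
T[1]&=fE_\nu+g\,\sv\cdot\bp,\nonumber\\
T[\bs]&=fE_\nu\sv+g\bp+ig\,\sv\times\bp,\qquad
T[\bt]=-f\bp-gE_\nu\sv-ig\,\sv\times\bp,\nonumber\\
T[\sigma^i\tau^j]&=-fs^ip^j+gp^is^j-g\delta^{ij}(E_\nu+\sv\cdot\bp)+ig\epsilon^{ijk}(p^k+E_\nu s^k).
\label{eq:T}
\end{align}
In particular,
\begin{equation*}
T[\lambda\cW_0]=(f^2+3g^2)EE_\nu+(f^2-g^2)\,\bl\cdot\bp+2g(f-g)E_\nu\,\sv\cdot\bl+2g(f+g)E\,\sv\cdot\bp .
\end{equation*}
This is the leading term of $d\Gamma/d\Omega$ for $d\Omega=G_V^2M\,dE_2\,dE\,d\Omega_l\,d\varphi_2/(2\pi)^5$, the
normalization of Refs.~\cite{neri05,jjt04}. Hence $\delta\Gamma=2\,d\Omega\,\mathrm{Re}\,T[\lambda\,\delta\cW]$.

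Four traces occur. With $\kappa=K_2+2K_3$, the required products are
\begin{align*}
\bt\cdot\bK&=3K_1+\kappa\,\bs\cdot\bt,\qquad
(\bt\cdot\bn)(\bs\cdot\bt)=\bs\cdot\bn+i\bn\cdot(\bs\times\bt),\\
(\bt\cdot\bn)(\bn\cdot\bK)&=K_1+K_3\,\bs\cdot\bt+(K_2-K_3)(\bs\cdot\bn)(\bt\cdot\bn),
\end{align*}
and Eq.~(\ref{eq:T}) gives
\begin{align*}
S_1(\bK)\equiv T[\bt\cdot\bK]={}&3(fK_1-g\kappa)E_\nu+[3gK_1-(f+2g)\kappa]\,\sv\cdot\bp,\\
S_2(\bK)\equiv T[(\bt\cdot\bn)(\bt\cdot\bK)]={}&-(3fK_1+g\kappa)\,\bn\cdot\bp-[3gK_1-(f-2g)\kappa]E_\nu\,\sv\cdot\bn\\
&+i(3gK_1+f\kappa)\,t,\\
S_3(\bK)\equiv T[\bn\cdot\bK]={}&-(fK_1-gK_2+2gK_3)\,\bn\cdot\bp-(gK_1-fK_2+2gK_3)E_\nu\,\sv\cdot\bn\\
&+i[g(K_1-K_2)+(f+g)K_3]\,t,\\
S_4(\bK)\equiv T[(\bt\cdot\bn)(\bn\cdot\bK)]={}&(fK_1-g\kappa)E_\nu+[g(K_1-K_2)-(f+g)K_3]\,\sv\cdot\bp\\
&-(f-g)(K_2-K_3)(\sv\cdot\bn)(\bn\cdot\bp).
\end{align*}
Because $\lambda(E+\bt\cdot\bl)=m^2$, the soft part of the braces in Eq.~(\ref{eq:full}) is
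\begin{align}
\mathrm{Re}\sum_\pm\Big[&X_\pm(ES_1-lS_2)(\bP_\pm+3\bG_\pm)+Y_\pm(ES_3-lS_4)(3\bP_\pm+\bG_\pm)\nonumber\\
&+m^2(LS_1-\theta_\pm S_3)(\bP_\pm-\bG_\pm)\Big].
\label{eq:master}
\end{align}
The term in $t$ comes from $\mathrm{Im}\,\theta_+=-\pi$ alone and equals $tC_6$. All other terms involve only the real
parts of $\theta_\pm$, and hence only the sums (\ref{eq:PG}). They are simplified with $lY=EX-m^2L$ and
$EY=lX-m^2\theta$. For example, with $a(\bK)=fK_1-g\kappa$ the coefficient of $E_\nu$ is
\begin{equation*}
3EX\,a(\bP+3\bG)-lY\,a(3\bP+\bG)+3m^2L\,a(\bP-\bG)=8EX\,a(\bG)+m^2L\,a(6\bP-2\bG),
\end{equation*}
where $a(\bG)=2g(f\mu_-+g\mu_+)$ and $a(\bP)=J+2gF$. This is the first line of Eq.~(\ref{eq:C1}). The coefficients of
$\bn\cdot\bp$, $E_\nu\,\sv\cdot\bn$, $\sv\cdot\bp$, and $(\sv\cdot\bn)(\bn\cdot\bp)$ give in the same way the soft parts of
$C_2$, $C_3$, $C_4-C_5$, and $C_5$. Finally, Eq.~(\ref{eq:hard}) contributes
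\begin{equation*}
8\,\mathrm{Re}\left\{c_1E\,T[\lambda]-c_2E\,T[\lambda\,\bs\cdot\bt]-c_3m^2\,T[\bs\cdot\bt]\right\},
\end{equation*}
which supplies the terms with $c_i$ in Eqs.~(\ref{eq:C1})--(\ref{eq:C4}). This completes the derivation.

The result can be checked in three ways. First, as $m\to0$ both $X$ and $Y$ tend to $E\ln(M/2E)$. The logarithms of $m$
cancel separately in the electric and magnetic terms, as they must, because a collinear photon couples only to the total
charge.

Second, for neutron decay we set $f=Q_B=1$, $f_3=g_2=0$, $\mu_B=\mu_p$, and $F=\mu_V=\mu_p-\mu_n$. Then
Eq.~(\ref{eq:C6}) gives the coefficient of $\sv\cdot(\bl\times\bp)/(EE_\nu)$ in the normalized distribution as
\begin{align*}
\frac{\alpha}{4Ml(1+3g^2)}\Big\{&E^2(1+3g)\left[\mu_V-g-3\mu_p(1-g)\right]\\
&+m^2\left[(3+g)(\mu_V-g)+3\mu_p(1-g)(1+3g)\right]\Big\}.
\end{align*}
This is the Callan--Treiman result \cite{ct,ams}, including its dependence on the lepton mass.

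Third, the real part can be tested on pointlike $V-A$ fermions, with $f=g=1$, $f_2=f_3=g_2=0$, $Q_A=\mu_A=-1$, and
$\mu_B=0$. Here $\bG=-\bP=(1,-1,1)$. At $m=0$ we have $u^\dagger\bt\cdot\bn=-u^\dagger$, and the soft part of
Eq.~(\ref{eq:amp}) becomes
\begin{equation*}
\frac{\alpha X}{4\pi M}\left[2\cW_0+(3+\bs\cdot\bn)(1+\bs\cdot\bt)\right].
\end{equation*}
A Fierz rearrangement turns $\cW_0$ into the heavy-to-light vertex $\gamma^\rho P_L$, where $P_{L,R}$ are the chiral
projectors. It turns the second term into $(\alpha/4\pi)\,r\ln r\,(2p_1^\rho/M+l^\rho/E)P_R$, with $r=2E/M$. The convection
current produces no such structures at $m=0$. In the exact one-loop vertex \cite{bfps}, the logarithmic parts of their
coefficients are $2r\ln r/(1-r)^2$ and $r(1-2r)\ln r/(1-r)^2$ in units of $\alpha/4\pi$. These agree with ours to first
order in $r$.

The new terms cannot be removed by redefining the form factors. At this order a constant shift of the form factors changes
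the rate by a polynomial in the lepton momenta. By contrast, for $m\to0$ Eq.~(\ref{eq:C1}) changes the lepton spectrum by
the relative amount
\begin{equation}
\frac{\alpha}{\pi}\,\frac{E}{M}\,\frac{4g(f\mu_-+g\mu_+)\ln(M/2E)+2(fc_1+3gc_2)}{f^2+3g^2}.
\label{eq:spec}
\end{equation}
Even an arbitrary dependence of $f_1$ and $g_1$ on $E$ would not suffice, since it cannot generate the structure that
multiplies $C_5$. Nor can the $c_i$ be omitted in general. Applying the reduction that led to Eq.~(\ref{eq:hard}) to the
coefficient of $L$ in Eq.~(\ref{eq:amp}) shows that the change of scale $L\to L+1$ is equivalent to
\begin{equation*}
\delta c_1=g\mu_-,\qquad\delta c_2=\frac{H+f\mu_-+3g\mu_+}{4},\qquad
\delta c_3=\frac{7F+5Zg+10g_2-f\mu_--3g\mu_+}{16}.
\end{equation*}

The calculable terms are enhanced by the magnetic moments as well as by the logarithm. For $\Lambda\to pe\overline\nu$ we
take $g/f=0.72$, $\mu_-=4.05$, and $\mu_+=2.59$. The logarithmic term of Eq.~(\ref{eq:spec}) is then
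$6.7(\alpha/\pi)(E/M)\ln(M/2E)$, or $2.2\times10^{-3}$ at $E=85$ MeV. This is six times the nominal size
$(\alpha/\pi)q^0/M=3.7\times10^{-4}$ of the order under study. For the neutron at $E=0.8$ MeV, Eq.~(\ref{eq:C1}) with
$g/f=1.27$ and $c_i=0$ gives a relative correction of $8\times10^{-5}$. These figures indicate the size of the calculated
terms; they are not predictions for the total.

We now relax the hypothesis that $A$ and $B$ are the only nearby poles. This matters for hyperons, since the $\Sigma^0$ and
the decuplet have excitation energies comparable to $q$. Let $R$ be a narrow baryon of spin $1/2$ or $3/2$ with the same
parity as $A$ and $B$. The upper signs below refer to a state formed after the weak vertex and lying $\delta>0$ above $B$.
The lower signs refer to a state formed before it and lying $\delta>0$ above $A$. We count $\delta$ as of order $q$.

At order $1/M$ the only electromagnetic transition to $R$ is the magnetic dipole one. We write it as the Pauli term with
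$\mu\bs$ replaced by $\mu_R\mathbf S$, and the weak transition as $\cW_0$ with $f$ and $g\bs$ replaced by $f_R$ and
$g_R\mathbf S$. The adjoint $\mathbf S^\dagger$ is used at the vertex that creates $R$. For spin $1/2$, $\mathbf S=\bs$.
For spin $3/2$, $f_R=0$ and $S^iS^{j\dagger}=(2\delta^{ij}-i\epsilon^{ijk}\sigma^k)/3$. The new pole is gauge invariant by
itself and adds to Eq.~(\ref{eq:low}) the term
\begin{equation}
-\frac{1}{2M}\frac{i\cB\cdot\bG_R}{\omega+\eta\pm i0},\qquad\eta=\mp\delta,\qquad
\bG_R=\begin{cases}\mu_R(\pm g_R,\mp f_R,-g_R),&\text{spin }1/2,\\[2pt]
\tfrac13\mu_Rg_R(\pm2,0,1),&\text{spin }3/2.\end{cases}
\label{eq:R}
\end{equation}
Equations (\ref{eq:EB}), (\ref{eq:two}), and (\ref{eq:int}) give
\begin{equation*}
\langle i\cB\rangle_\pm\doteq iL_R\,\bl\times\bt+l\theta_R\left[(\bt\cdot\bn)\bn-\bt\right]-2I_\pm\bt .
\end{equation*}
This has the second form of Eq.~(\ref{eq:b}), with $L$, $\theta_\pm$, $Y_\pm$, and $X_\pm$ replaced by
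\begin{gather}
L_R=L-\eta\int_0^1dz\,z\,\vartheta_\pm,\qquad \theta_R=l\int_0^1dz\,z^2\vartheta_\pm,\nonumber\\
Y_R=lL_R-E\theta_R,\qquad X_R=\tfrac13\left(EL_R-l\theta_R-2I_\pm\right).
\label{eq:XR}
\end{gather}
The hard contribution keeps the form (\ref{eq:hard}). Each state $R$ therefore adds to the braces of Eq.~(\ref{eq:full})
the term
\begin{equation}
\mathrm{Re}\left[3X_R(ES_1-lS_2)+Y_R(ES_3-lS_4)-m^2(L_RS_1-\theta_RS_3)\right](\bG_R).
\label{eq:RV}
\end{equation}

For arbitrary $m$, Eq.~(\ref{eq:XR}) requires only one-dimensional integrals of elementary functions. Put
$\rho=|w^2-z^2m^2|^{1/2}$. For $|w|>zm$ one has $\vartheta_\pm=(2/\rho)\tanh^{-1}(\rho/w)$, with an additional
$-2\pi i/\rho$ in $\vartheta_+$ when $w>zm$. The range $|w|<zm$ occurs only for the upper sign, and there
$\vartheta_+=-(2/\rho)\arccos(-w/zm)$. For a negligible lepton mass the integrals can be done analytically. In that limit
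$\mathrm{Re}\,w\vartheta_\pm\to2\ln(2|w|/zm)$, the last term of Eq.~(\ref{eq:RV}) vanishes, and
\begin{align}
\mathrm{Re}\,Y_R&=2E\int_0^1dz\,z\ln\frac{zM}{2|w|}
=\frac{E^2-\eta^2}{E}\ln\frac{M}{2|E+\eta|}+\frac{\eta^2}{E}\ln\frac{M}{2|\eta|}-\eta,\nonumber\\
3\,\mathrm{Re}\,X_R&=\mathrm{Re}\,Y_R+4\int_0^1dz\,w\ln\frac{zM}{2|w|}\nonumber\\
&=\frac{(E+\eta)(3E+\eta)}{E}\ln\frac{M}{2|E+\eta|}-\frac{\eta^2}{E}\ln\frac{M}{2|\eta|}-3\eta .
\label{eq:XR0}
\end{align}
For $\eta\to0$ we recover $X=Y=E\ln(M/2E)$. For $E\to0$ only a constant with the $\delta\ln\delta$ dependence found in
Ref.~\cite{ty} survives. If $R$ is heavier than $A$, the functions in Eq.~(\ref{eq:XR}) are real.

The pole (\ref{eq:R}) also contributes to the bremsstrahlung, and this contribution is not contained in Low's amplitude.
Choose real transverse polarizations with $\varepsilon^0=0$. At leading order only the lepton radiates, with amplitude
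\begin{equation*}
e\,\frac{2\bl\cdot\pol-\bt\cdot(\cE+i\cB)}{2\omega(E-lx)}\,\cW_0,\qquad x=\bn\cdot\hat{\bk}.
\end{equation*}
Let $y=\bn\cdot\hat{\bp}_2$ and $D=E_\nu^0+(\bl+\bp_2)\cdot\hat{\bk}$, so that $\omega=p_2l(y_0-y)/D$. Relative to
$d\Omega$, the photon phase space multiplied by $e^2$ is $(\alpha/\pi)(p_2l/4\pi)(\omega/D)\,dy\,dx\,d\varphi_k$. The
interference with Eq.~(\ref{eq:R}) thus adds
\begin{align}
\delta\Gamma_R^\gamma={}&-d\Omega\,\frac{\alpha}{\pi}\,\frac{p_2l}{8\pi M}
\int_{-1}^{y_0}dy\int_{-1}^1dx\int_0^{2\pi}d\varphi_k\nonumber\\
&\times\sum_{\varepsilon}
\frac{\mathrm{Re}\,T\left[(2\bl\cdot\pol-\bt\cdot\cE+i\bt\cdot\cB)\,\lambda\;i\cB\cdot\bG_R\right]}
{D\,(E-lx)(\omega+\eta)} .
\label{eq:RB}
\end{align}
Here $T$ is given by Eq.~(\ref{eq:T}) with $E_\nu=E_\nu^0-\omega$ and $\bp=-\bl-\bp_2-\bk$. The integral is infrared finite
and can be evaluated numerically as it stands. In the four-body region the upper limit $y_0$ is replaced by $1$. Equation
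(\ref{eq:RB}) assumes that $R$ is heavier than $A$. Otherwise $R$ may be produced on shell, as in
$\Xi^-\to\Sigma^0e\overline\nu$ followed by $\Sigma^0\to\Lambda\gamma$, and that cascade needs a separate treatment.

To conclude, Eqs.~(\ref{eq:main})--(\ref{eq:C4}) give the $\hat{\sv}_1\cdot\hat{\bl}$ Dalitz plot with all terms of order
$(\alpha/\pi)(q/M_1)$, and Eqs.~(\ref{eq:RV}) and (\ref{eq:RB}) extend it to nearby excited baryons. The form factors and
the lepton mass are arbitrary, and one expression for the new terms covers the CDB, NDB, and doubly charged cases. Decays
into $l^+$ follow from $CP$ invariance by reversing the signs of the charges, the magnetic moments, the axial form factors,
and the three-momenta. Replacing $\sv$ by $(\sv\cdot\hat{\bp}_2)\hat{\bp}_2$ in Eq.~(\ref{eq:full}) completes the result of
Ref.~\cite{jjt04} in the same way, and Eq.~(\ref{eq:amp}) applies to a polarized final baryon or lepton. We have not
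calculated the constants $c_i$. They must be fitted or obtained from hadron dynamics, for instance by dispersive methods
like those of Ref.~\cite{gor}. We have also counted meson poles and the meson--baryon continuum as belonging to the hadronic
scale, as is done when Low's theorem is applied in Ref.~\cite{neri05}. Any nonanalytic effect of these states lies outside
the present result.

\end{document}
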